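\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}
\def\GG{{\mathbb G}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\AA{{\mathbb A}}
\def\HH{{\mathcal H}}
\def\BB{{\mathcal B}}
\newcommand{\Ks}{\KK^{\mathrm s}}
\newcommand{\Kb}{\overline{\KK}}
\newcommand{\ti}{\tilde}
\renewcommand{\phi}{\varphi}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand\arraystretch{1.4}

\begin{document}
\title[Monoids on $\AA^n$ over an arbitrary field]{Algebraic monoid structures on affine spaces \\ over an arbitrary field}
\author{Claude}
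\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20M32; \ Secondary 20M14, 14R20, 20G15}
\keywords{Algebraic monoid, affine space, positive characteristic, imperfect field, grading, cocycle}

\begin{abstract}
We classify associative polynomial operations with unit on $\AA^3$ over an arbitrary field, apart from group laws in positive characteristic. The operation need not be commutative and the field need not be perfect. More generally, for every $n$ we list the monoid structures on $\AA^n$ of rank at least $n-2$ and decide which of them are isomorphic. In positive characteristic even the commutative monoids on $\AA^3$ depend on arbitrarily many continuous parameters, and imperfect fields of characteristic two carry an additional series.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\KK$ be a field. By a monoid we mean a geometrically integral affine $\KK$-variety $S$ together with an associative morphism $S\times S\to S$ that has a unit $1\in S(\KK)$. Its invertible elements form a connected algebraic group $G(S)$. The rank of $S$ is the dimension $r$ of a maximal torus of $G(S)$, and the corank is $\dim S-r$. We call $S$ solvable if $G(S)$ is solvable. Thus a monoid on $\AA^n$ is an associative polynomial operation with unit, and we consider such operations up to polynomial changes of coordinates over $\KK$.

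Arzhantsev, Bragin and Zaitseva \cite[Theorem~1]{ABZ} listed the commutative monoids on $\AA^3$ over an algebraically closed field of characteristic zero. Their theorem has been extended in two ways, both in characteristic zero. Semenov and Gvozdevsky \cite{SG} treated commutative monoids over non-closed fields, and Arzhantsev, Avdeev and Zaitseva \cite{AAZ} treated noncommutative monoids over algebraically closed fields. In arbitrary dimension, again in characteristic zero, monoids of corank at most one are described in \cite[Proposition~1]{ABZ}, \cite[Section~3]{SG} and \cite{Za}; see also \cite{Bi,DZ} for surfaces. The three-dimensional results rest on a normal form for pairs of locally nilpotent derivations, and the passage to non-closed fields uses Galois descent. The first tool is not available in positive characteristic, and the second one misses inseparable forms.

In this paper we remove the assumptions on the field and the commutativity assumption at the same time, and we replace dimension three by corank at most two. The latter condition holds for every monoid on $\AA^3$ that is not a group.

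Section~\ref{sec1} deals with solvable monoids on $\AA^n$ of any corank. We show that such a monoid maps canonically onto a product of field extensions of $\KK$, possibly inseparable, and that this map is part of a homogeneous coordinate system (Proposition~\ref{coord}). The starting point, contraction to a minimal idempotent, is familiar from \cite{Br} and \cite[Lemmas~1--3]{ABZ}.

In Section~\ref{sec2} we describe how one more coordinate can be added to a monoid of corank one. Derivations are replaced by polynomial 2-cocycles of the additive group. The restrictions on these cocycles generalize the compatibility conditions of \cite{AAZ}.

Section~\ref{sec3} contains the main result, the classification of monoids of corank at most two on $\AA^n$ over any field (Theorem~\ref{main}).

In Section~\ref{sec4} we write out the list for $\AA^3$ (Theorem~\ref{A3}). In characteristic zero, together with the two unipotent groups, it gives back the lists of \cite{ABZ,SG,AAZ} and covers the remaining case of noncommutative monoids over non-closed fields. In positive characteristic the answer is no longer discrete: there are families of pairwise non-isomorphic commutative monoids on $\AA^3$ with any number of parameters (Corollary~\ref{moduli}). The only monoids on $\AA^3$ that we do not list are the groups in positive characteristic, see Remark~\ref{groups}.

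\section{Solvable algebraic monoids}
\label{sec1}

Let $p\ge0$ be the characteristic of $\KK$, and let $\Ks\subseteq\Kb$ be its separable and algebraic closures. Points are taken over $\Kb$. Monoids and their isomorphisms are defined over $\KK$ unless stated otherwise. A finite-dimensional $\KK$-vector space is identified with the corresponding affine space over $\KK$. Besides the Quillen--Suslin theorem, we use the following standard facts.

\begin{itemize}
\item[(F1)] Every monoid $S$ is a closed submonoid of a matrix monoid, and then $G(S)$ is given by $\det\ne0$ \cite[II, \S2, no.~3]{DG}. So $G(S)$ is open in $S$, and $G(S')=S'\cap G(S)$ for a closed submonoid $S'$. If $G(S)$ has no nontrivial characters over $\Kb$, then $\det=1$ on $S$ and $S$ is a group.
\item[(F2)] A smooth connected affine group $G$ has a maximal torus $T$ defined over $\KK$, and the union of the conjugates of its centralizer is dense. If $G$ is solvable, any two such tori are conjugate under $G(\KK)$ \cite[18.2, 11.10, 19.2]{Bo}. In this case, over $\Kb$, every character of $T$ extends uniquely to $G$, and every invertible function on $G$ is a multiple of a character.
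\item[(F3)] A smooth connected unipotent group dominated over $\KK$ by an affine space is split, that is, it is an iterated extension of copies of $\GG_a$. A split unipotent group is an affine space \cite[Section~3]{Co}.
\end{itemize}

Let $S$ be a monoid of rank $r$ on $\AA^n$. Put $G=G(S)$ and $R=\Ks[S]$, and fix a maximal torus $T\subseteq G$ defined over $\KK$. Characters of $T$ are written multiplicatively. A function $f$ on $S$ has left weight $\alpha$ if $f(\tau x)=\alpha(\tau)f(x)$ for $\tau\in T$, and right weight $\alpha'$ if $f(x\tau)=\alpha'(\tau)f(x)$. If both conditions hold, $f$ is homogeneous of weight $(\alpha,\alpha')$. This is a grading of $R$. Right translations preserve left weights, and left translations preserve right weights.

Denote by $\Lambda$ the set of characters that are regular on the closure $\overline T\subseteq S$. It is a finitely generated semigroup, and it generates the character group. It contains the left and right weights of all nonzero functions, since $f(\tau x)$ and $f(x\tau)$ are regular in $\tau\in\overline T$. We write $\alpha\mid\beta$ if $\beta/\alpha\in\Lambda$. For pairs of characters this relation is understood componentwise.

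For the rest of this section $S$ is solvable. We identify characters of $T$ with characters of $G$ over $\Kb$.

\begin{lemma}\label{char}
A character of $G$ is regular on $S$ if and only if it lies in $\Lambda$. The only invertible element of $\Lambda$ is $1$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Lambda$. The space of functions of left weight $\alpha$ in $\Kb[S]$ is nonzero, because $\Kb[S]\to\Kb[\overline T]$ is a surjection of $T$-modules. By the Lie--Kolchin theorem it contains an eigenvector for right translations. This eigenvector is a multiple of a character of $G$, and the character is $\alpha$. The converse is clear. The last claim holds since invertible polynomials are constant.
\end{proof}

So there is a one-parameter subgroup $\lambda$ of $T$ that pairs positively with all elements of $\Lambda\setminus\{1\}$. Taking the product of its Galois conjugates, we may assume that $\lambda$ is defined over $\KK$. The limit $e=\lambda(0)$ exists and is the zero of $\overline T$. The action $x\mapsto\lambda(s)x\lambda(s)$ gives a non-negative grading $R=R_0\oplus R_+$, where $R_0$ consists of the functions of weight $(1,1)$. Its fixed locus is $H=eSe$, and the inclusion $R_0\subseteq R$ corresponds to the retraction $x\mapsto exe$ onto $H$. Let $C\subseteq S$ be the fixed locus of $T$ acting by conjugation, and let $Z=C\cap G$ be the centralizer of $T$.

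\begin{lemma}\label{kernel}
The variety $H$ is a split unipotent group. The map $x\mapsto ex$ is a homomorphism of monoids $C\to H$, and it maps $Z$ onto $H$.
\end{lemma}

\begin{proof}
Being fixed loci of tori on a smooth variety, $H$ and $C$ are smooth. The variety $H$ is an image of $S$, so it is geometrically irreducible, and it is a monoid with unit $e$. It lies in $C$, because $\tau e=e\tau=e$ for $\tau\in T$. Any $x\in C$ commutes with $e$, and the curve $\lambda(s)x$ joins $x$ to $ex\in H$ inside $C$. Hence $C$ is geometrically connected, and it is a monoid with $G(C)=Z$. The surjective homomorphism $C\to H$ maps $Z$ onto $G(H)$ and sends $T$ to $e$. So $G(H)$ is unipotent, and it remains to apply (F1) and (F3).
\end{proof}

The conormal module $R_+/R_+^2$ of $H$ is projective over the polynomial ring $R_0$. Hence its homogeneous components are free. Take coordinates on $H$ vanishing at $e$ and homogeneous lifts of bases of these components. These $n$ functions generate $R$ by induction on the degree, so they are homogeneous coordinates on $S$ over $\Ks$. The subvariety $C$ is given by the vanishing of the coordinates of weights $(\alpha,\alpha')$ with $\alpha\ne\alpha'$, and $C\to H$ is a coordinate projection. Its fiber $N$ over $e$ is a coordinate subspace and a submonoid, and it contains $T$ as a central subgroup.

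\begin{lemma}\label{free}
The semigroup $\Lambda$ is generated by a basis $t_1,\ldots,t_r$ of the character group. For each $i$, the coefficients of the polynomial $t_i\in\Kb[S]$ and those of $t_i|_N$ generate the same extension $L_i$ of $\Ks$.
\end{lemma}

\begin{proof}
Let $t\ne1$ be an indecomposable element of $\Lambda$. The component of weight $(t,t)$ in $\Ks[N]$ is nonzero, since $\overline T\subseteq N$. It is spanned by coordinates, since all coordinates on $N$ have nontrivial weights. It is stable under left and right translations, so its dual space is an algebra $A_t$ with unit. The coordinate projection $N\to\prod_tA_t$ is a surjective homomorphism of monoids. The rank of $N$ is $r$ and each $A_t$ has positive rank. So there are at most $r$ indecomposable elements. They generate $\Lambda$, hence they form a basis of the character group.

Fix $t=t_i$, and let $L'\subseteq L_i$ be the fields generated over $\Ks$ by the coefficients of $t|_N$ and of $t$. Suppose that $L'\ne L_i$. This extension is finite and purely inseparable, so $L_i$ has a nonzero $L'$-derivation $D$. Apply $D$ to the coefficients in the identity $t(xy)=t(x)t(y)$. We see that $\phi=Dt/t$ is a homomorphism $G\to\GG_a$ over $L_i$, and it vanishes on $G(N)$. The homomorphism $Z\to H$ is smooth and surjective with kernel $G(N)$. So $\phi|_Z$ comes from a polynomial $h$ on $H$, and $D(t|_C)=h\cdot t|_C$. Since $D$ does not raise degrees, $h$ is constant, and so $h=0$. Then $\phi$ vanishes on all conjugates of $Z$, and $\phi=0$ by (F2). Thus $D$ kills the coefficients of $t$, a contradiction.
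\end{proof}

Let $A$ be a finite product of finite field extensions of $\KK$; the empty product is allowed. We regard $A$ as a monoid under multiplication. The algebra homomorphisms $A\to\Kb$ are linear functions on $A$ with coefficients in $\Kb$. Products of their non-negative powers are called \emph{monomials on $A$}. The algebra $A$ is \'etale if all its factors are separable over~$\KK$.

\begin{proposition}\label{coord}
Let $S$ be a solvable monoid on $\AA^n$.
\begin{enumerate}
\item There are a product of fields $A$ and a homomorphism $\pi\colon S\to A$ that identifies the algebra homomorphisms $A\to\Kb$ with $t_1,\ldots,t_r$.
\item There are homogeneous $z_1,\ldots,z_m\in R$ vanishing at $1$ such that the map $(\pi,z_1,\ldots,z_m)\colon S\to A\times\AA^m$ is an isomorphism of varieties over $\Ks$. The Galois group permutes the $z_j$, and each $z_j$ is defined over the field of definition of its weight, regarded as a pair of characters of $T$.
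\item An isomorphism $S\to\ti S$ of solvable monoids induces an isomorphism of algebras $A\to\ti A$. After composition with an inner automorphism it maps $T$ to $\ti T$. It then matches the weights of the $z_j$ with those of the $\ti z_j$, up to order.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose one element $t$ in each Galois orbit in $\{t_1,\ldots,t_r\}$. Let $F\subseteq\Kb$ be generated over $\KK$ by the coefficients of $t$ in the original coordinates on $\AA^n$. Then $t\in F\otimes\KK[S]$ is a homomorphism of monoids $S\to F$ over $\KK$. Let $\pi\colon S\to A$ be the product of these homomorphisms. Embeddings $F\to\Kb$ correspond bijectively to the conjugates of $t$. This gives (1) and shows that $A\otimes\Ks=\prod_iL_i$.

(2) Let $V_i$ be the space of $\Ks$-linear forms on $L_i$. They pull back to functions of weight $(t_i,t_i)$ on $S$. The $\Ks$-span of $t_i(N(\Ks))$ is a subfield of $L_i$ containing the coefficients of $t_i|_N$. By Lemma~\ref{free} it equals $L_i$, so $V_i\to\Ks[N]$ is injective. The fibers of $C\to H$ are the translates $gN$ with $g\in Z$, and $V_i\otimes\Kb$ is stable under translations. Hence $V_i\otimes\Kb$ restricts injectively to every fiber.

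The component of weight $(t_i,t_i)$ in $R_+/R_+^2$ is identified with the component of the same weight in $\Ks[C]$, since both are freely generated over $R_0$ by the coordinates of this weight. Therefore the map $\bigoplus_iV_i\otimes R_0\to R_+/R_+^2$ is injective at every point of $H$, and its cokernel $Q$ is projective. The component $Q_\omega$ of weight $\omega$ descends to the field of definition $\KK_\omega\subseteq\Ks$ of $\omega$, and it is free over $\KK_\omega[H]$. For one $\omega$ in each Galois orbit lift a basis to homogeneous elements of $\KK_\omega[S]$, and take their conjugates for the other weights in the orbit. Add coordinates on $H$ defined over $\KK$. The resulting functions $z_j$ and a basis of linear forms on $A$ are $n$ generators of $R$. If $z_j(1)\ne0$, then the left and right weights of $z_j$ coincide. In this case we subtract from $z_j$ a function on $A$ with the same weight and the same value at $1$, defined over $\KK_\omega$.

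(3) By Lemma~\ref{char} the functions $t_i$ do not depend on $T$, so neither do $A$ and $\pi$. The second claim is (F2). Finally, the weights of the $z_j$ are the weights of $T\times T$ on the cotangent space at $e$, with the weights of linear forms on $A$ removed.
\end{proof}

From now on we identify $\Lambda$ with the set of monomials on $A$. The fiber $U=\pi^{-1}(1)$ is a monoid with coordinates $z_1,\ldots,z_m$. All characters of $G$ are trivial on $G(U)$, so $U$ is a unipotent group by (F1). If $A$ is \'etale, then $T=A^\times\times\{0\}$ and $G=TU=UT$.

\section{Cocycles and extensions by a line}
\label{sec2}

Let $S$ be a solvable monoid on an affine space, with a fixed torus $T$. We say that $S$ is an \emph{extension of $S'$ by a line} if $S=S'\times\AA^1$, the projection $x\mapsto\bar x$ to $S'$ is a homomorphism of monoids through which $\pi$ factors, and the last coordinate $w$ is homogeneous and vanishes at $1$. Let $(\beta,\beta')$ be the weight of $w$.

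\begin{lemma}\label{line}
For an extension by a line we have
\begin{equation}\label{eqline}
w(xy)=\beta(x)w(y)+\beta'(y)w(x)+\Gamma(\bar x,\bar y),
\end{equation}
where the regular functions $\beta,\beta',\Gamma$ are defined over $\KK$. Moreover, for $\tau,\tau'\in T$,
\begin{equation}\label{eqhom}
\begin{gathered}
\Gamma(1,\bar y)=\Gamma(\bar x,1)=0,\qquad \Gamma(\bar x\bar\tau,\bar y)=\Gamma(\bar x,\bar\tau\bar y),\\
\Gamma(\bar\tau\bar x,\bar y\bar\tau')=\beta(\tau)\beta'(\tau')\Gamma(\bar x,\bar y).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The line $V=\{1\}\times\AA^1$ is a closed submonoid of $U$, hence a group. Its nontrivial translations have no fixed points, so $w$ is additive on $V$. For $g\in G$ the map $v\mapsto gv$ is an isomorphism of $V$ onto the fiber through $g$. Therefore $w(gv)=w(g)+h(g)w(v)$ with an invertible function $h$ on $G$. It coincides with $\beta$ on $T$, so $h=\beta$ by (F2). Similarly, $w(vg)=w(g)+\beta'(g)w(v)$.

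It follows that $w(xy)-\beta(x)w(y)-\beta'(y)w(x)$ does not change on $G\times G$ under $x\mapsto vx$ and $y\mapsto yv$. So this polynomial does not involve $w(x)$ and $w(y)$, which gives~\eqref{eqline}. The functions $\beta,\beta',\Gamma$ are coefficients of a polynomial defined over $\KK$. Relations~\eqref{eqhom} follow from $w(1)=0$ and the homogeneity of $w$.
\end{proof}

If $S'=A$ is \'etale, then $T$ is dense in $A$ and \eqref{eqhom} gives $\Gamma=0$. Renaming the weight to $(\alpha,\alpha')$, we obtain the monoid $S(A;\alpha,\alpha')$ on $A\times\AA^1$ with multiplication
\begin{equation}\label{typeI}
(x_0,x_1)*(y_0,y_1)=\bigl(x_0y_0,\ \alpha(x_0)y_1+\alpha'(y_0)x_1\bigr).
\end{equation}
This formula defines a monoid for any two monomials $\alpha,\alpha'$ defined over $\KK$. Such monomials are the products of powers of the norms of the factors of $A$.

To extend $S(A;\alpha,\alpha')$ further we need \emph{cocycles}, that is, polynomials $\gamma(u,v)$ with
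$$
\gamma(u,v)+\gamma(u+v,s)=\gamma(v,s)+\gamma(u,v+s),\qquad \gamma(u,0)=\gamma(0,v)=0.
$$
Let $P=\{1,p,p^2,\ldots\}$ if $p>0$ and $P=\{1\}$ if $p=0$. Put
$$
B_k=(u+v)^k-u^k-v^k,\qquad W_q=\tfrac1pB_q\quad(q\in P,\ q>1),
$$
where the division is performed in $\ZZ[u,v]$. By a classical computation \cite[II, \S3, no.~4]{DG}, going back to Lazard \cite{La}, the polynomials $W_q$ and $u^qv^{q'}$ with $q<q'$ in $P$ form a basis of the space of cocycles modulo the span of all $B_k$. Over $\KK$ we have $B_k=0$ exactly for $k\in P$, and $B_{q+q'}=u^qv^{q'}+u^{q'}v^q$. Hence the following \emph{basic cocycles} form a basis of the space of all cocycles:
\begin{itemize}
\item[(a)] $B_k$, where $k$ is neither in $P$ nor a sum of two distinct elements of $P$;
\item[(b)] $u^qv^{q'}$, where $q>q'$ are in $P$;
\item[(c)] $u^qv^{q'}$, where $q<q'$ are in $P$;
\item[(d)] $W_q$, where $q\in P$ and $q>1$.
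\end{itemize}
No term $u^iv^j$ occurs in two different basic cocycles.

Fix monomials $\alpha,\alpha',\beta,\beta'$. We call a cocycle \emph{admissible} if each of its terms $u^iv^j$ satisfies
\begin{equation}\label{adm}
\alpha^i\mid\beta,\qquad (\alpha')^j\mid\beta',\qquad (\alpha/\alpha')^{i+j}=\beta/\beta'.
\end{equation}
We call a degree $k\ge1$ \emph{removable} if $\alpha^k\mid\beta$ and $(\alpha/\alpha')^k=\beta/\beta'$. Define
$$
\HH=\HH(\alpha,\alpha',\beta,\beta')
$$
as the $\KK$-span of all admissible basic cocycles, except for those of kinds (a) and (b) whose degree is removable. Let $\BB$ be the span of the $B_k$ with $k$ removable. Every cocycle of removable degree is admissible, so the space of admissible cocycles is $\HH\oplus\BB$. Both summands are graded by degree.

\begin{lemma}\label{second}
Let $A$ be \'etale. The extensions of $S(A;\alpha,\alpha')$ by a line of weight $(\beta,\beta')$, with $T=A^\times\times\{0\}$, are exactly the monoids on $A\times\AA^2$ given by
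\begin{multline}\label{typeII}
(x_0,x_1,x_2)*(y_0,y_1,y_2)=\Bigl(x_0y_0,\ \ \alpha(x_0)y_1+\alpha'(y_0)x_1,\\
\beta(x_0)y_2+\beta'(y_0)x_2+\beta(x_0)\beta'(y_0)\,\gamma\Bigl(\frac{x_1}{\alpha(x_0)},\frac{y_1}{\alpha'(y_0)}\Bigr)\Bigr)
\end{multline}
with an admissible cocycle $\gamma$. Adding to $x_2$ a polynomial in $x_0,x_1$ of weight $(\beta,\beta')$ that vanishes at $1$ changes $\gamma$ by an element of $\BB$, and every element of $\BB$ arises in this way.
\end{lemma}

\begin{proof}
Put $\gamma(u,v)=\Gamma((1,u),(1,v))$. This is a cocycle by associativity in $U$. For invertible $x_0,y_0$ we have
$$
(x_0,x_1)=(x_0,0)*(1,x_1/\alpha(x_0)),\qquad (y_0,y_1)=(1,y_1/\alpha'(y_0))*(y_0,0),
$$
so the last relation in \eqref{eqhom} gives \eqref{typeII}. This expression is polynomial if and only if the first two conditions in \eqref{adm} hold. The relation $\Gamma(\bar x\bar\tau,\bar y)=\Gamma(\bar x,\bar\tau\bar y)$ for $x,y\in U$ reads
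$$
\beta\cdot\gamma(u\alpha'/\alpha,\,v)=\beta'\cdot\gamma(u,\,v\alpha/\alpha'),
$$
which is the third condition.

Conversely, an admissible $\gamma$ defines the group law $(u,s)(v,s')=(u+v,s+s'+\gamma(u,v))$ on $\AA^2$. The torus $A^\times$ acts on this group by automorphisms, with weights $\alpha/\alpha'$ and $\beta/\beta'$. Assign the coordinates $(\tau,\alpha(\tau)u,\beta(\tau)s)$ to the element $\tau\cdot(u,s)$ of the semidirect product. Then its multiplication is \eqref{typeII}. So \eqref{typeII} is associative on a dense set, hence everywhere.

Finally, the polynomials in the last claim are $\sum h_k(\beta/\alpha^k)(x_0)x_1^k$ with $k$ removable and $h_k\in\KK$. Adding such a polynomial changes $\gamma$ by $\sum h_kB_k$.
\end{proof}

We also need an inseparable version. Let $p=2$. For every inseparable quadratic extension $L\subseteq\Kb$ of $\KK$ fix a generator $\theta$. Let $\ell_1,\ell_2$ be the coordinates on $L$ in the basis $1,\theta$, and consider the functions
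$$
t=\ell_1+\theta\ell_2,\qquad \rho=\ell_2/t
$$
with coefficients in $\Kb$. The norm of $L$ is $\Nm=t^2$. The function $\rho$ is not defined over $\KK$, but the functions
\begin{equation}\label{rat}
\rho^2=\ell_2^2/\Nm,\qquad \rho+\theta\rho^2=\ell_1\ell_2/\Nm
\end{equation}
are. For a polynomial $\gamma(u,v)$ put
$$
\gamma^\theta=\Bigl(1+\theta u^2\frac{\partial}{\partial u}\Bigr)\Bigl(1+\theta v^2\frac{\partial}{\partial v}\Bigr)\gamma.
$$
In other words, each odd power $u^{2k+1}$ is replaced by $u^{2k}(u+\theta u^2)$, and likewise for $v$.

\begin{lemma}\label{insep}
Let $A=A_0\times L$, where $A_0$ is \'etale, and let $\beta,\beta'$ be monomials on $A$ defined over $\KK$. For every $\gamma\in\HH(t,t,\beta,\beta')$ the formula
\begin{equation}\label{typeIV}
(x_0,x_1)*(y_0,y_1)=\bigl(x_0y_0,\ \beta(x_0)y_1+\beta'(y_0)x_1+\beta(x_0)\beta'(y_0)\,\gamma^\theta(\rho(x_0),\rho(y_0))\bigr)
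\end{equation}
defines over $\KK$ an extension of $A$ by a line of weight $(\beta,\beta')$. Every such extension takes this form, for a unique $\gamma\in\HH(t,t,\beta,\beta')$, after adding to the last coordinate an element of $\KK[A]$ of weight $(\beta,\beta')$ that vanishes at $1$.
\end{lemma}

\begin{proof}
On $L$ we have $\ell_2(xy)=t(x)\ell_2(y)+t(y)\ell_2(x)$. So over $\Kb$ the monoid $A$ becomes $S(\Kb^r;t,t)$, and Lemma~\ref{second} applies. If $\beta\ne\beta'$, there are no nonzero admissible cocycles and we are done. Let $\beta=\beta'$. The exponent of $t$ in $\beta$ is an even number $2b$, since $\beta$ is defined over $\KK$. A cocycle is admissible if and only if its degree in each variable is at most $2b$. This bound is preserved by $\gamma\mapsto\gamma^\theta$.

Let us check that $\gamma^\theta$ is a cocycle for every basic $\gamma$. Cocycles of kinds (b), (c) and (d) are biadditive, because $W_{2q}=u^qv^q$ for $p=2$. They remain biadditive. For kind (a) we have $B_k^\theta=B_k$ if $k$ is even and $B_k^\theta=B_k+\theta B_{k+1}$ if $k$ is odd. Thus \eqref{typeIV} is a monoid, and it is defined over $\KK$ by \eqref{rat}.

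For homogeneous $\gamma$ the difference $\gamma^\theta-\gamma$ consists of terms of higher degree. Hence $\gamma\mapsto\gamma^\theta$ maps $\HH\otimes\Kb$ isomorphically onto a complement of $\BB\otimes\Kb$ in the finite-dimensional space of admissible cocycles. By Lemma~\ref{second}, any extension can be brought to the form \eqref{typeIV} over $\Kb$ by adding some $f$ to the last coordinate, and $\gamma\in\HH\otimes\Kb$ is unique. The condition on the pair $(\gamma,f)$ is a system of linear equations over $\KK$. So it has a solution over $\KK$.
\end{proof}

\section{Monoids of corank at most two}
\label{sec3}

We can now state the classification.

\begin{theorem}\label{main}
Let $\KK$ be any field. Every monoid of corank at most two on $\AA^n$ is isomorphic either to the multiplicative monoid of a semisimple $\KK$-algebra or to a monoid of one of the following types.
\begin{center}
\begin{tabular}{c|c|c|p{9.2cm}}
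Type & Space & Product & Parameters\\\hline\hline
\textup{I} & $A\times\AA^1$ & \eqref{typeI} & $A$ \'etale; monomials $\alpha,\alpha'$ defined over $\KK$\\\hline
\textup{II} & $A\times\AA^2$ & \eqref{typeII} & $A$ \'etale; monomials $\alpha,\alpha',\beta,\beta'$ defined over $\KK$; $\gamma\in\HH(\alpha,\alpha',\beta,\beta')$\\\hline
\textup{III} & $A\times L$ & \eqref{typeI} & $A$ \'etale; $L\subseteq\Ks$ quadratic over $\KK$; monomials $\alpha,\alpha'$ defined over $L$, not both over $\KK$\\\hline
\textup{IV} & $A\times\AA^1$ & \eqref{typeIV} & $A=A_0\times L$ with $A_0$ \'etale and $L$ inseparable quadratic; monomials $\beta,\beta'$ defined over $\KK$; $\gamma\in\HH(t,t,\beta,\beta')$
\end{tabular}
\end{center}
These five classes are disjoint, and a semisimple algebra is determined by its monoid. Two monoids of the same type are isomorphic if and only if their parameters are related by an isomorphism of the algebras $A$ combined with the following operations, where $\xi,\zeta\in\KK^\times$:
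\begin{enumerate}
\item in type \textup{II}, replacing $\gamma(u,v)$ by $\zeta\gamma(\xi u,\xi v)$;
\item in type \textup{II} with $\gamma=0$, interchanging $(\alpha,\alpha')$ and $(\beta,\beta')$;
\item in type \textup{III}, replacing $(\alpha,\alpha')$ by the conjugate pair;
\item in type \textup{IV}, replacing $\gamma$ by $\zeta\gamma$.
\end{enumerate}
\end{theorem}

The proof needs two more statements. The first one settles the non-solvable case; in characteristic zero it is part of the known description of reductive monoids on affine spaces, see \cite{Br,ABZ}.

\begin{proposition}\label{red}
A non-solvable monoid of corank at most two on $\AA^n$ is the multiplicative monoid of the product of a quaternion algebra and an \'etale algebra.
\end{proposition}

\begin{proof}
The reductive quotient of $G$ over $\Kb$ has at least two roots. So $n=r+2$ and $G$ is reductive of semisimple rank one. Let $T_0$ be its maximal central torus.

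If $\nu$ is a weight of $T_0$ in $R$, then the corresponding weight space contains a nonzero finite-dimensional representation of $S$. Its determinant is a character of $G$ that is regular on $S$ and restricts to a positive power of $\nu$. Characters of $G$ are determined by their restrictions to $T_0$, and invertible functions on $S$ are constant. Hence $\nu$ and $\nu^{-1}$ are both weights only for $\nu=1$. Choose a one-parameter subgroup $\lambda$ of $T_0$ that is positive on all nontrivial weights. Then $e=\lambda(0)$ is a central idempotent, and $x\mapsto ex$ is a homomorphism onto $eS=\Spec R^{T_0}$ that sends $T_0$ to $e$. By (F1), $eS$ is a group, and over $\Kb$ it is trivial, $\mathrm{SL}_2$ or $\mathrm{PGL}_2$. The last two groups have nonzero $\ell$-adic cohomology in degree three, so they are not retracts of an affine space.

Thus $e$ is the zero of $S$, the algebra $R$ is positively graded, and it has homogeneous coordinates vanishing at $e$. The fixed locus of $T$ under conjugation is a coordinate subspace with group of invertible elements $T$. So it equals $\overline T$, and its coordinates have weights $(t_i,t_i)$, where $t_1,\ldots,t_r$ freely generate $\Lambda$. The reflection in the Weyl group permutes the $t_i$, so it is a transposition, say of $t_1$ and $t_2$. Left and right multiplications by its representative act on the cotangent space at $e$. This shows that the two remaining coordinates have weights $(t_2,t_1)$ and $(t_1,t_2)$.

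The span of the coordinates is therefore the sum of the spaces of left weights $t_1,\ldots,t_r$, and also the sum of the spaces of these right weights. So it is stable under the Galois group and under all translations. Hence the multiplication is bilinear in suitable coordinates over $\KK$. The resulting algebra has a reductive group of invertible elements of semisimple rank one, so it is a form of $\mathrm{Mat}_2\times\KK^{r-2}$.
\end{proof}

The second statement plays the role of the normal form for derivations in \cite[Proposition~3]{ABZ}.

\begin{proposition}\label{two}
Let $S$ be solvable, and suppose that in Proposition~\ref{coord} the algebra $A$ is \'etale and $m=2$. Then $S$ is of type \textup{II} or \textup{III}.
\end{proposition}

\begin{proof}
Denote the coordinates $z_1,z_2$ by $z,w$, and their weights by $\omega=(\alpha,\alpha')$ and $\eta=(\beta,\beta')$. If $z$ is additive on $U$, then writing $x\in TU$ and $y\in UT$ we obtain
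\begin{equation}\label{prim}
z(xy)=\alpha(x)z(y)+\alpha'(y)z(x).
\end{equation}
If in addition $z$ and $w$ are defined over $\KK$, then $S$ is an extension of $S(A;\alpha,\alpha')$ by a line, and it is of type II by Lemma~\ref{second}.

We claim that $z$ is additive on $U$ whenever $\eta\nmid\omega$. By symmetry assume that $\beta\nmid\alpha$. Then $w$ does not occur in functions of left weight $\alpha$. So right translations by $U$ preserve the subalgebra $\Kb[z]\subseteq\Kb[U]$. A unipotent group acts on the affine line by translations. Since $z(1)=0$, the claim follows. It remains to consider four cases.

\emph{Case A.} The weights $\omega\ne\eta$ are interchanged by the Galois group.

Then $z$ is defined over a separable quadratic extension $L$, and $w$ is its conjugate. The weights have the same total degree in $t_1,\ldots,t_r$, so $\eta\nmid\omega$ and \eqref{prim} holds. The map $(\pi,z)\colon S\to A\times L$ is an isomorphism over $\KK$ onto a monoid of type III.

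In the other cases $z$ and $w$ are defined over $\KK$.

\emph{Case B.} $\omega\ne\eta$, and both weights are fixed by the Galois group.

After interchanging $z$ and $w$ if necessary, we have $\eta\nmid\omega$, and the claim applies.

\emph{Case C.} $\omega=\eta\ne(1,1)$.

By symmetry let $\alpha\ne1$. The functions of left weight $\alpha$ are spanned by $\alpha,z,w$. So right translations preserve $\langle1,z,w\rangle\subseteq\Kb[U]$. They have a nonzero fixed vector modulo constants, which means that a nonzero linear combination of $z$ and $w$ is additive. Additivity is a linear condition over $\KK$. Hence such a combination exists over $\KK$, and we take it as the new coordinate $z$.

\emph{Case D.} $\omega=\eta=(1,1)$.

All polynomials in $z,w$ have weight $(1,1)$, so we may use any coordinates on $U=\AA^2$ vanishing at $1$. By (F3), $U$ is an extension of $\GG_a$ by $\GG_a$. Every $\GG_a$-torsor over a line is trivial, so the quotient map can be taken as $z$.
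\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
{\bf Step 1.} We show that the list is complete. By Proposition~\ref{red} we may assume that $S$ is solvable. In the notation of Proposition~\ref{coord} its corank is $m+(\dim A-r)$. The number $\dim A-r$ is the sum of $[F:\KK]-[F:\KK]_{\mathrm{sep}}$ over the factors $F$ of $A$. It is zero exactly when $A$ is \'etale. It equals one exactly when $A=A_0\times L$ with $A_0$ \'etale and $L$ inseparable quadratic.

If $m=0$, then $S=A$. If $m=1$, then $z_1$ is defined over $\KK$ and $S$ is an extension of $A$ by a line. By Lemmas~\ref{line} and~\ref{insep} it is of type I or IV. If $m=2$, then $A$ is \'etale and Proposition~\ref{two} applies.

\smallskip

{\bf Step 2.} We compare the algebras and the weights. An isomorphism between the multiplicative monoids of two algebras preserves zero, and its linear part is an isomorphism of algebras, as in \cite[Lemma~7]{ABZ}. A semisimple algebra whose monoid is solvable is a product of fields and has $m=0$. So it is not of types I--IV.

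In types I--IV the map $\pi$ is the projection to $A$. The maximal torus of $A^\times$, with the remaining coordinates equal to zero, is a maximal torus $T$ of $G$, and these coordinates are homogeneous. In type III they are taken over $\Ks$, and their weights are $(\alpha,\alpha')$ and the conjugate pair. By Proposition~\ref{coord}(3), the algebra $A$ together with the unordered collection of weights is an invariant. This separates the four types and settles types I and III.

Operations (1)--(4) are realized by rescaling, interchanging or conjugating coordinates. For the converse in types II and IV we may assume that an isomorphism $S\to\ti S$ is the identity on $A$ and on $T$. We regard the coordinates of $\ti S$ as homogeneous functions on $S$ vanishing at $1$.

\smallskip

{\bf Step 3.} We compare the cocycles. In type IV the last coordinates are related by $\ti w=\zeta w+f$ with $\zeta\in\KK^\times$ and $f\in\KK[A]$. The uniqueness in Lemma~\ref{insep} gives $\ti\gamma=\zeta\gamma$.

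In type II let $z,w$ be the coordinates of weights $\omega=(\alpha,\alpha')$ and $\eta=(\beta,\beta')$. If $\gamma=\ti\gamma=0$, there is nothing to prove. By symmetry let $\gamma\ne0$. Then $\omega\mid\eta$ by \eqref{adm}.

Suppose that $\omega\ne\eta$. If $\ti z,\ti w$ have weights $\eta,\omega$, then $\ti\gamma=0$ by \eqref{adm}, and we interchange them. So let their weights be $\omega,\eta$. Since $\eta\nmid\omega$, we have $\ti z\in\KK[A][z]$. The subalgebra $\KK[A][\ti z]$ is algebraically closed in $\KK[S]$, so it equals $\KK[A][z]$. A homogeneous function on $A$ that vanishes at $1$ is zero. Therefore
\begin{equation}\label{change}
\ti z=\xi^{-1}z,\qquad \ti w=\zeta w+f,\qquad \xi,\zeta\in\KK^\times,\quad f\in\KK[A][z].
\end{equation}
By Lemma~\ref{second} the cocycle $\ti\gamma-\zeta\gamma(\xi u,\xi v)$ lies in $\BB$. It also lies in $\HH$, so it is zero.

Suppose that $\omega=\eta\ne(1,1)$. By \eqref{adm}, both $\gamma$ and $\ti\gamma$ are multiples of $uv$. The function $w$ is a linear combination of $\ti z$ and $\ti w$, and it is not additive on $U$. Hence $\ti\gamma\ne0$, and $\ti\gamma=\zeta\gamma$.

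Finally, suppose that $\omega=\eta=(1,1)$. All degrees are removable, so $p>0$ and $\gamma$ is a combination of cocycles of kinds (c) and (d). Commutators and $p$-th powers in $U$ lie on the line $\{z=0\}$. If kind (c) occurs, the commutators $(0,\gamma(u,v)-\gamma(v,u))$ fill this line. Otherwise $\gamma=\sum a_qW_q$. Since
$$
\sum_{j=1}^{p-1}W_q(ju,u)=(p^{q-1}-1)u^q=-u^q,
$$
the $p$-th power of $(u,s)$ is $(0,-\sum a_qu^q)$, and these elements fill the line. In both cases $U$ is not isomorphic to $\GG_a^2$, so $\ti\gamma\ne0$. The same description then applies to $\{\ti z=0\}$, and the two lines coincide. So \eqref{change} holds, and we conclude as before.
\end{proof}

\section{Monoid structures on the affine 3-space}
\label{sec4}

For non-negative integers $b,b',c,c'$ let $\HH(b,b',c,c')$ be the space $\HH$ attached to $A=\KK$ and to the monomials with these exponents. Here a term $u^iv^j$ is allowed by \eqref{adm} if
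$$
bi\le c,\qquad b'j\le c',\qquad (i+j)(b-b')=c-c',
$$
and its degree $k=i+j$ is removable if $bk\le c$. To test a basic cocycle, note that $W_q$ has degree $q-q/p$ in each variable. For $k\notin P$ the cocycle $B_k$ has degree $k-k_p$ in each variable, where $k_p$ is the largest element of $P$ dividing $k$.

In the table below $L$ is a quadratic field extension of $\KK$ with norm $\Nm$, and the pairs $\mathbf x=(x_1,x_2)$ and $\mathbf y=(y_1,y_2)$ are regarded as elements of $L$.

\begin{theorem}\label{A3}
Over any field $\KK$, every monoid on $\AA^3$ that is not a group is isomorphic to one of the following monoids, where $b,b',c,c'\in\ZZ_{\ge0}$:
$$
\begin{array}{c|c|c}
 & (x_1,x_2,x_3)*(y_1,y_2,y_3) & \text{Conditions}\\\hline\hline
1 & \begin{array}{c}\bigl(x_1y_1,\ \ x_1^by_2+y_1^{b'}x_2,\\ x_1^cy_3+y_1^{c'}x_3+x_1^cy_1^{c'}\gamma(x_2/x_1^b,\,y_2/y_1^{b'})\bigr)\end{array} & \gamma\in\HH(b,b',c,c')\\\hline
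2 & \bigl(x_1y_1,\ \ x_2y_2,\ \ x_1^bx_2^cy_3+y_1^{b'}y_2^{c'}x_3\bigr) & \\\hline
3 & \bigl(\mathbf{xy},\ \ \Nm(\mathbf x)^by_3+\Nm(\mathbf y)^{b'}x_3\bigr) & L\text{ separable}\\\hline
4 & \begin{array}{c}\bigl(\mathbf{xy},\ \ \Nm(\mathbf x)^by_3+\Nm(\mathbf y)^{b'}x_3\\ {}+\Nm(\mathbf x)^b\Nm(\mathbf y)^{b'}\gamma^\theta(\rho(\mathbf x),\rho(\mathbf y))\bigr)\end{array} & \begin{array}{c}L\text{ inseparable},\\ \gamma\in\HH(1,1,2b,2b')\end{array}\\\hline
5 & \text{multiplication in a product of fields }A & \dim A=3
\end{array}
$$
Monoids from different rows are not isomorphic. Within a row, the isomorphism class of $L$ or $A$ and the other parameters are unique up to the following operations, which preserve the isomorphism class: $\gamma\mapsto\zeta\gamma(\xi u,\xi v)$ in row~$1$; $\gamma\mapsto\zeta\gamma$ in row~$4$; and $(b,b',c,c')\mapsto(c,c',b,b')$ in row~$2$ and, for $\gamma=0$, in row~$1$. Here $\xi,\zeta\in\KK^\times$.
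\end{theorem}

\begin{proof}
By (F1) the rank is positive, so Theorem~\ref{main} applies. Type II has $A=\KK$ and gives row~1. Type III does not occur, since all monomials on $\KK$ are defined over $\KK$. Type I has $A=\KK\times\KK$ or $A=L$ and gives rows 2 and~3. Type IV gives row~4. A semisimple algebra of dimension three is a product of fields.
\end{proof}

The monoid in row~1 is commutative if and only if $b=b'$, $c=c'$ and $\gamma$ is symmetric. The symmetric part of $\HH(b,b,c,c)$ has the basis
\begin{equation}\label{sym}
\{B_k:\ k\notin P,\ b(k-k_p)\le c<bk\}\ \cup\ \{W_q:\ q\in P,\ q>1,\ b(q-q/p)\le c\}.
\end{equation}
For $p=0$ and $0<b\le c$ it consists of the single cocycle $B_{d+1}$ with $d=\lfloor c/b\rfloor$, which produces the polynomial $Q_{b,c}$ of \cite{ABZ}. More generally, for $p=0$ the space $\HH(b,b',c,c')$ is one-dimensional for the quadruples called compatible in \cite{AAZ}, and it is zero otherwise. The following examples are specific to positive characteristic.

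\begin{example}
The space $\HH(1,1,p,p)$ is spanned by $W_p$, $uv^p$, $u^pv$ and $u^pv^p$. The third coordinate of the product in row~1 is
$$
x_1^py_3+y_1^px_3+a_1W_p(x_2y_1,x_1y_2)+a_2x_1^{p-1}x_2y_2^p+a_3y_1^{p-1}x_2^py_2+a_4x_2^py_2^p.
$$
The maximal torus is central, but the monoid is commutative only for $a_2=a_3$. If $a_2\ne0$, then $a_3/a_2$ and $a_1^{p-1}a_4/a_2^p$ are invariants of the monoid.
\end{example}

\begin{example}
Let $p=2$ and $\theta^2\in\KK\setminus\KK^2$. Row~4 with $b=b'=1$ gives the product with first two coordinates $x_1y_1+\theta^2x_2y_2$ and $x_1y_2+x_2y_1$, and third coordinate
$$
(x_1^2+\theta^2x_2^2)y_3+(y_1^2+\theta^2y_2^2)x_3+x_2y_2(a_1x_1y_1+a_2x_1y_2+a_3x_2y_1+a_4x_2y_2).
$$
Two vectors $(a_1,\ldots,a_4)\in\KK^4$ give isomorphic monoids exactly when they differ by a nonzero scalar.
\end{example}

\begin{corollary}\label{moduli}
Let $p>0$. For every $d\ge1$ there is a family of pairwise non-isomorphic commutative monoids with zero on $\AA^3$ parameterized by $\KK^d$.
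\end{corollary}

\begin{proof}
In row~1 take $b=b'=1$, $c=c'=p^{d+1}$ and
$$
\gamma=B_{c+1}+W_c+\sum_{i=1}^da_iW_{p^i},\qquad a_i\in\KK.
$$
All summands belong to \eqref{sym}, and the origin is the zero of the monoid. If $\zeta\gamma(\xi u,\xi v)$ has the same form, then $\zeta\xi^{c+1}=\zeta\xi^c=1$. Hence $\xi=\zeta=1$.
\end{proof}

\begin{remark}\label{groups}
By Theorem~\ref{main}, a group structure on $\AA^3$ has rank zero. So the monoids left out of Theorem~\ref{A3} are precisely the split unipotent groups of dimension three. For $p=0$ these are $\GG_a^3$ and the Heisenberg group. For $p>0$ we do not classify them. Over a perfect field the commutative ones are described by Dieudonn\'e modules \cite[V, \S1]{DG}; for the noncommutative ones see \cite{DFPS}.
\end{remark}

\end{document}
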